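\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=purple]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\N{\mathbb{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\eps{\varepsilon}
\newcommand\Par{\mathit{Par}}
\newcommand\REP{\underline{\mathrm{Re}}\mathrm{p}}
\newcommand\cond[1]{\big\langle #1\big\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\triv}{triv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
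\setenumerate[1]{label=\textup{(\roman*)}}

\begin{document}

\title[Blocks of the partition category]{A short proof of the block theorem for the partition category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Comes and Ostrik on the blocks of
Deligne's category $\REP(S_t)$. After passing to tuples with distinct entries,
the standard modules become multiplicity-free, and one identity involving the
classical Jucys--Murphy elements diagonalizes their contravariant forms. The
diagonal entries are products of distinct linear factors. The positions of their
zeros determine the composition factors, and the simplicity of the zeros
determines the quiver with relations of every block.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $\kk$ of characteristic zero and a scalar $t\in\kk$, and put
$\N=\{0,1,2,\dots\}$. The {\em partition category} has an object for each
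$n\in\N$. Its morphisms are linear combinations of set partitions, composed by
stacking diagrams, with a factor of $t$ for every closed component. We write
$\Par_t$ for its path algebra. The finitely generated projective $\Par_t$-modules
form a category equivalent to Deligne's category $\REP(S_t)$ \cite{Del}. This is
semisimple unless $t\in\N$, in which case its semisimplification is the category
of representations of the symmetric group $S_t$.

The blocks for $t\in\N$ were described by Comes and Ostrik \cite{CO}. They
separate the blocks with a family of central elements and compare them using
tensor products and categorical dimensions. For the final description they rely
on Martin's structure theory of the partition algebras \cite{Martin}; see also
\cite{DW}. Brundan and Vargas \cite{BV} gave a proof which does not depend on
Martin's work. They construct an affine partition category inside the Heisenberg
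category, use it to obtain central elements and the Jucys--Murphy elements of
\cite{HR}, and then study the resulting projective functors on a highest weight
category.

The proof in this article needs only Young's basis, Pieri's rule and elementary
facts about idempotents. Its starting point is that $\Par_t$ contains idempotents
$\eps_\mu$, indexed by partitions, which generate it as an ideal and which cut
each standard module $\Delta(\lambda)$ into spaces of dimension at most one.
There is a basis vector $v_\mu\in\eps_\mu\Delta(\lambda)$ for each horizontal
strip $\mu/\lambda$. Replacing $t$ by an indeterminate $T$, we show that lowering
$v_\mu$ back to the generator $v_\lambda$ produces the scalar
\begin{equation}\label{g}
g_{\mu/\lambda}(T):=\prod_{\square\in\mu/\lambda}\big(T-|\lambda|-\cont(\square)\big);
\end{equation}
see Theorem~\ref{key}. This is the only computation in the article that involves
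the parameter. The zeros of \eqref{g} give the characters of the irreducible
modules, hence the composition factors of the standard modules. These zeros are
simple because a horizontal strip has distinct contents, and that forces the
relations in each block. The outcome is the following result of Comes and Ostrik,
in the form given in \cite{BV}.

\begin{theorem*}
If $t\notin\N$ then $\Par_t$ is semisimple. If $t\in\N$ then its non-simple
blocks are indexed by the irreducible representations of $S_t$. Each of them is
Morita equivalent to the path algebra of the quiver
\begin{equation}\label{quiver}
\begin{tikzcd}
0\ar[r,shift left,"x_0"]&
1\ar[l,shift left,"y_0"]\ar[r,shift left,"x_1"]&
2\ar[l,shift left,"y_1"]\ar[r,shift left,"x_2"]&
\cdots\ar[l,shift left,"y_2"]
\end{tikzcd}
\end{equation}
subject to the relations
\begin{equation}\label{rels}
y_0x_0=0,\qquad y_{n+1}x_{n+1}=x_ny_n,\qquad x_{n+1}x_n=y_ny_{n+1}=0\qquad(n\ge0).
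\end{equation}
Thus its irreducible modules are indexed by $\N$, and their projective covers
have Loewy layers
\[
P(0)=\begin{matrix}0\\1\end{matrix}\ ,\qquad\qquad
P(n)=\begin{matrix}n\\ n-1\quad\ \ n+1\\ n\end{matrix}\qquad(n\ge1).
\]
\end{theorem*}

Theorem~\ref{main} is the precise version. It includes the labels of the
irreducible modules, the standard filtrations of the projectives and their
self-duality. On the way we find the corresponding presentation over $\kk[[h]]$
with parameter $t+h$ (Theorem~\ref{order}).

Compared with \cite{CO,BV}, the argument has no central elements, projective
functors or tensor products, and it does not use the general theory of highest
weight categories. All blocks are computed at once, so no equivalences between
them have to be constructed. Several of its ingredients do come from earlier
work. Tuples with distinct entries and partial matchings underlie Deligne's
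original construction \cite[\S2]{Del}. Entova-Aizenbud \cite{EA} used the raising
and lowering maps between these objects to relate $\REP(S_t)$ to a parabolic
category $\mathcal O$, and a link between partition algebras and Lie theory goes
back to Martin and Woodcock \cite{MW}. From that point of view \eqref{g} is a
formula of Shapovalov type. Linear factors of the same shape also occur in
Enyang's seminormal form \cite{En}. Our basis in Lemma~\ref{basis} is a variant of
the triangular decomposition in \cite{SS2,BV}. The multiplicity-free modules that
appear in it are the free FI-modules of \cite{CEF}, and the use of their
multiplicity-freeness to obtain quivers is an idea of Sam and Snowden \cite{SS1}.
Lifting idempotents to a power series ring is a technique from \cite{CO}, and the
chains of partitions in \S\ref{comb} are those of \cite{Martin,CO}, in the
notation of \cite{BV}. What we add is the direct derivation of \eqref{g} from
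Lemma~\ref{onestep}, and the deduction of the whole theorem from it.

\section{The partition category and its triangular basis}

This section fixes notation and constructs a basis which is adapted to the
idempotents $\eps_\mu$. We write $[n]$ for $\{1,\dots,n\}$.

\subsection{Symmetric groups}
Partitions are identified with their Young diagrams, and the box in row $i$ and
column $j$ has {\em content} $j-i$. We write $\lambda\prec\mu$ if $\mu/\lambda$ is
a horizontal strip, possibly empty, that is, if
$\mu_1\ge\lambda_1\ge\mu_2\ge\lambda_2\ge\cdots$. Let $S(\mu)$ be the Specht
module for $\mu\vdash n$, and let $J_j:=\sum_{s<j}(s\;j)\in\kk S_n$ be the $j$th
Jucys--Murphy element. We use two classical facts, in which $\lambda\vdash r\le n$.
\begin{itemize}
\item {\em Young's basis} \cite{OV}. The module $S(\mu)$ has a basis indexed by the
standard $\mu$-tableaux, on which $J_j$ acts diagonally by the content of the box
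containing $j$. The $S(\lambda)$-isotypic component of its restriction to $S_r$ is
spanned by the basis vectors whose tableaux have $1,\dots,r$ in the boxes of
$\lambda$.
\item {\em Pieri's rule} \cite[\S16]{James}. The module
$\ind_{S_r\times S_{n-r}}^{S_n}(S(\lambda)\boxtimes\triv)$ is the direct sum of the
$S(\mu)$ with $\mu\vdash n$ and $\lambda\prec\mu$, each occurring once.
\end{itemize}
Fix a primitive idempotent $\eps_\mu\in\kk S_n$ which projects $S(\mu)$ onto one of
Young's basis vectors along the others. It is a polynomial in the commuting
elements $J_j$, so it is fixed by the anti-involution $w\mapsto w^{-1}$. We have
$\kk S_n\eps_\mu\cong S(\mu)$, and $\dim\eps_\mu V=[V:S(\mu)]$ for a
$\kk S_n$-module $V$.

\subsection{The partition category}
Let $\Par=\bigoplus_{m,n\in\N}1_m\Par\,1_n$ be the path algebra of the partition
category over $\kk[T]$. So $1_m\Par\,1_n$ is free on the set partitions $\pi$ of $m$
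top and $n$ bottom vertices, and each closed component in a product is replaced by
$T$. Let $\sigma$ be the anti-involution exchanging top and bottom. For a
commutative $\kk[T]$-algebra $R$, put $\Par_R:=R\otimes_{\kk[T]}\Par$. Taking
$R=\kk$ with $T=t$ gives $\Par_t$. Modules are left modules $V$ with
$V=\bigoplus_n1_nV$.

We calculate in $\Par$ with the usual matrices, as in \cite[\S2.1]{CO}. For
$N\in\N$, view $(a,b)\in[N]^m\times[N]^n$ as a coloring of the top and bottom
vertices. Let $\psi_N(\pi)$ be the matrix whose $(a,b)$-entry is $1$ if the
coloring is constant on each part of $\pi$, and $0$ otherwise. Put $\psi_N(T)=N$.
Since a closed component can be colored in $N$ ways, $\psi_N$ is multiplicative.
It turns $\sigma$ into transposition.

Define a second basis $\{o_\pi\}$ by $\pi=\sum_\rho o_\rho$, where $\rho$ runs over
$\pi$ and all coarser set partitions. The $(a,b)$-entry of $\psi_N(o_\pi)$ is $1$
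if the color classes are exactly the parts of $\pi$, and $0$ otherwise. For
$N\ge m+n$ these matrices are linearly independent. Hence {\em an identity holds in
$\Par$ if it holds under $\psi_N$ for all large $N$}. If $\Phi$ is a condition on
$(a,b)$ which refers only to equalities between coordinates, let $\cond{\Phi}$ be
the sum of the $o_\pi$ for the patterns $\pi$ satisfying $\Phi$. Its matrix is the
indicator function of $\Phi$.

\subsection{Triangular basis}
We regard $a\in[N]^n$ as a map $[n]\to[N]$. For an injection $f:[r]\to[n]$, define
\[
u_f:=\cond{a\text{ is injective and }b=af}\in1_n\Par\,1_r,\qquad d_f:=\sigma(u_f).
\]
Then $u_fu_{f'}=u_{ff'}$. In particular, the identity map of $[n]$ gives an
idempotent $p_n$. We {\em identify} $\kk S_n$ with a subalgebra of
$p_n\Par\,p_n$ via $w\mapsto u_w$, noting that $u_w$ is $p_n$ times the permutation
diagram of $w$. The $\eps_\mu$ become mutually orthogonal idempotents of $\Par$
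fixed by $\sigma$. Let $I_r$ be the two-sided ideal of $\Par$ generated by the
$1_s$ with $s<r$.

\begin{lemma}\label{full}
We have $1_r\equiv p_r\pmod{I_r}$, and $I_r$ is generated by the $\eps_\lambda$ with
$|\lambda|<r$. In particular, a module killed by every $\eps_\lambda$ is zero.
\end{lemma}

\begin{proof}
For each set partition of $[n]$, choose a surjection $\phi:[n]\to[s]$ whose fibers
are its parts, and put
$z_\phi:=\cond{b\text{ is injective and }a=b\phi}\in1_n\Par\,p_s$. Then
$z_\phi\sigma(z_\phi)$ is the diagonal matrix selecting the tuples with the same
fibers as $\phi$. These products sum to $1_n$, and the one with $s=n$ is $p_n$. So
$1_n-p_n$ lies in the ideal generated by the $p_s$ with $s<n$. Finally, $p_s$ is the
identity of $\kk S_s$, so it generates the same ideal as the $\eps_\lambda$ with
$\lambda\vdash s$.
\end{proof}

Let $U_{n,r}$ be the $\kk$-span of the $u_f$ for injections $f:[r]\to[n]$, and let
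$D_{r,n}:=\sigma(U_{n,r})$. The $u_f$ are a basis of $U_{n,r}$, and $S_n\times S_r$
permutes them by composition. Thus, for $\lambda\vdash r\le n$,
\begin{equation}\label{pieri}
U_{n,r}\eps_\lambda\cong\ind_{S_r\times S_{n-r}}^{S_n}(S(\lambda)\boxtimes\triv)
\cong\bigoplus_{\mu\vdash n,\ \lambda\prec\mu}S(\mu).
\end{equation}
So for $\mu\vdash n$ the space $\eps_\mu U_{n,r}\eps_\lambda$ and its flip
$\eps_\lambda D_{r,n}\eps_\mu$ are one-dimensional if $\lambda\prec\mu$, and zero
otherwise. When $\lambda\prec\mu$, choose basis vectors $u_{\mu\lambda}$ and
$d_{\lambda\mu}$ for them, with $u_{\lambda\lambda}=d_{\lambda\lambda}=\eps_\lambda$.

\begin{lemma}\label{basis}
The products $u_{\mu\lambda}d_{\lambda\nu}$ with $\lambda\prec\mu$ and
$\lambda\prec\nu$ form a $\kk[T]$-basis of $\eps_\mu\Par\,\eps_\nu$. Those with
$|\lambda|<r$ form a basis of $\eps_\mu I_r\eps_\nu$.
\end{lemma}

\begin{proof}
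The space $p_m\Par\,p_n$ has a basis consisting of the $o_\pi$ for which $\pi$ is a
partial matching between top and bottom. A matching with $s$ edges is a pair of
injections $f:[s]\to[m]$, $f':[s]\to[n]$, up to the simultaneous action of $S_s$.
The product
\[
u_fd_{f'}=\cond{a,b\text{ are injective and }af=bf'}
\]
is the sum of the $o_\pi$ over all matchings $\pi$ containing this one. By
unitriangularity, multiplication is an isomorphism
\begin{equation}\label{tri}
\bigoplus_{s\ge0}\kk[T]\otimes_\kk\big(U_{m,s}\otimes_{\kk S_s}D_{s,n}\big)
\stackrel{\sim}{\longrightarrow}p_m\Par\,p_n .
\end{equation}
The summands with $s<r$ map into $I_r$. Conversely, $p_mI_rp_n$ is spanned by
products that factor through some $p_s$ with $s<r$. Applying \eqref{tri} to the
right-hand factor shows that it is spanned by elements $zd_{f'}$ with
$f':[s']\to[n]$, $s'<r$ and $z\in p_m\Par\,p_{s'}$. Applying \eqref{tri} to $z$ and
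using $d_{f''}d_{f'}=d_{f'f''}$ puts these elements in the image of the summands
with $s<r$. To finish, use
$U_{m,s}\otimes_{\kk S_s}D_{s,n}=\bigoplus_{\lambda\vdash s}
U_{m,s}\eps_\lambda\otimes_\kk\eps_\lambda D_{s,n}$ and multiply by $\eps_\mu$ and
$\eps_\nu$.
\end{proof}

For $\lambda\vdash r$ and a commutative $\kk[T]$-algebra $R$, the
{\em standard module} is
\[
\Delta_R(\lambda):=R\otimes_{\kk[T]}(\Par/I_r)\eps_\lambda .
\]
We write $\Delta(\lambda)$ when $R=\kk$ and $T=t$. As $1_r\equiv p_r\pmod{I_r}$,
this is the usual standard module of \cite[\S3.3]{BV}, obtained by inducing
$S(\lambda)$ with all morphisms from $r$ to smaller objects acting as zero. By
Lemma~\ref{basis},
\begin{equation}\label{mf}
\eps_\mu\Delta_R(\lambda)=
\begin{cases}Rv_\mu&\text{if }\lambda\prec\mu,\\0&\text{otherwise,}\end{cases}
\end{equation}
where $v_\mu$ is the image of $u_{\mu\lambda}$ and $Rv_\mu$ is free of rank one.
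The vector $v_\lambda$ generates $\Delta_R(\lambda)$.

\section{Standard modules via Jucys--Murphy elements}

We now prove the product formula and use it to find the submodules of
$\Delta(\lambda)$.

\subsection{The lowering formula}
Fix $r\in\N$. For $j>r$, let $\partial_j:=d_\iota$, where $\iota:[j-1]\to[j]$ is the
inclusion. Let $q_j:U_{j,r}\to U_{j-1,r}$ be the linear map that kills $u_f$ if
$j\in\im f$ and otherwise views $f$ as a map to $[j-1]$. It commutes with $S_{j-1}$
on the left and with $S_r$ on the right. We extend it $\kk[T]$-linearly.

\begin{lemma}\label{onestep}
For $v\in U_{j,r}$ we have
$\partial_jv\equiv q_j\big((T-r-J_j)v\big)\pmod{I_r}$.
\end{lemma}

\begin{proof}
Take $v=u_f$ and let $E:=[j-1]\setminus\im f$. For $s<j$, the injection $(s\;j)f$
misses $j$ if and only if $s\in E$. Hence
$q_j(J_ju_f)=\sum_{s\in E}u_{(s\;j)f}$. On the other side, the $(a,b)$-entry of
$\psi_N(\partial_ju_f)$ counts the extensions of $a:[j-1]\to[N]$ to an injection
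$\tilde a:[j]\to[N]$ with $b=\tilde af$.

Suppose that $j\notin\im f$. The value $\tilde a(j)$ can then be any unused color,
so $\partial_ju_f=(T-j+1)q_j(u_f)$. Also $(s\;j)f=f$ for each of the $j-1-r$
elements $s\in E$. So the right-hand side is $\big(T-r-(j-1-r)\big)q_j(u_f)$, as
required.

Suppose that $j=f(i)$. Then $\tilde a(j)$ must be $b(i)$, so
$\partial_ju_f=\cond{\Phi\text{ and }b(i)\notin\im a}$, where $\Phi$ says that $a$
and $b$ are injective and that $b$ agrees with $af$ on $[r]\setminus\{i\}$. If
$\Phi$ holds and $b(i)\in\im a$, then $b(i)=a(s)$ for a unique $s\in E$. Therefore
\[
\partial_ju_f=\cond{\Phi}-\sum_{s\in E}u_{(s\;j)f}=\cond{\Phi}-q_j(J_ju_f).
\]
Now $q_j(u_f)=0$, and $\cond{\Phi}=u_{ff'}d_{f'}\in I_r$, where $f':[r-1]\to[r]$ is
an injection missing $i$.
\end{proof}

\begin{theorem}\label{key}
For $\lambda\prec\mu$, the vector $d_{\lambda\mu}$ can be scaled so that
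\[
d_{\lambda\mu}u_{\mu\lambda}\equiv g_{\mu/\lambda}(T)\,\eps_\lambda
\pmod{I_{|\lambda|}},
\]
where $g_{\mu/\lambda}(T)$ is the polynomial \eqref{g}.
\end{theorem}

\begin{proof}
Let $r:=|\lambda|$ and $n:=|\mu|$; we may assume that $n>r$. Put
$\partial:=\partial_{r+1}\cdots\partial_n\in D_{r,n}$ and $q:=q_{r+1}\cdots q_n$. The
map $q:U_{n,r}\to U_{r,r}=\kk S_r$ keeps just the terms $u_f$ with $\im f=[r]$. Since
$q_j$ commutes with $J_i$ for $i<j$, iterating Lemma~\ref{onestep} gives
\[
\partial v\equiv q\Big(\prod_{j=r+1}^n(T-r-J_j)\,v\Big)\pmod{I_r}
\qquad(v\in U_{n,r}).
\]
Consider the submodule $M:=\kk S_nu_{\mu\lambda}\cong S(\mu)$ of
$U_{n,r}\eps_\lambda$. The map $q$ sends it $S_r$-equivariantly into
$\kk S_r\eps_\lambda\cong S(\lambda)$. So $q$ kills each of Young's basis vectors of
$M$ unless $1,\dots,r$ occupy the boxes of $\lambda$. On the remaining basis vectors
the product above acts as $g_{\mu/\lambda}(T)$. Hence
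\[
\partial v\equiv g_{\mu/\lambda}(T)\,q(v)\pmod{I_r}\qquad(v\in M).
\]
As $S_n$ is transitive on the injections $[r]\to[n]$, there is $w\in S_n$ with
$q(wu_{\mu\lambda})\ne0$. As $\kk S_r\eps_\lambda$ is irreducible, there is
$z\in\kk S_r$ with $z\,q(wu_{\mu\lambda})=\eps_\lambda$. The element
$\eps_\lambda z\,\partial\,w\,\eps_\mu$ of $\eps_\lambda D_{r,n}\eps_\mu$ now satisfies
the required congruence. It is non-zero, since
$g_{\mu/\lambda}(T)\eps_\lambda\notin I_r$ by Lemma~\ref{basis}.
\end{proof}

We use this scaling from now on. Every basis element of $\eps_\lambda\Par\,\eps_\mu$
other than $d_{\lambda\mu}$ lies in $I_{|\lambda|}$. So in $\Delta_R(\lambda)$ we
have
\begin{equation}\label{lower}
d_{\lambda\mu}v_\mu=g_{\mu/\lambda}(T)v_\lambda,\qquad
\eps_\lambda\Par_R\,v_\mu=R\,g_{\mu/\lambda}(T)v_\lambda .
\end{equation}

\begin{example}
For $\lambda=(1)$, the space $U_{2,1}$ has basis $u_1,u_2$, indexed by the image of
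$f$. Here $\partial_2u_1=(T-1)p_1$ and $\partial_2u_2\equiv-p_1$. Thus $u_1+u_2$ and
$u_1-u_2$ produce the scalars $T-2=g_{(2)/(1)}(T)$ and $T=g_{(1^2)/(1)}(T)$.
\end{example}

\subsection{Irreducible modules}
The {\em character} of a $\Par_t$-module $V$ is the function
$\mu\mapsto\dim\eps_\mu V$.

\begin{lemma}\label{simples}
\leavevmode
\begin{enumerate}
\item The module $\Delta(\lambda)$ has a unique maximal submodule
$\rad\Delta(\lambda)$. It contains $v_\mu$ if and only if $g_{\mu/\lambda}(t)=0$.
Denote the quotient by $L(\lambda)$.
\item Every non-zero $\Par_t$-module has some $L(\lambda)$ as a subquotient. The
$L(\lambda)$ are pairwise non-isomorphic.
\item A module with the same character as $L(\lambda)$ is isomorphic to
$L(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A submodule of $\Delta(\lambda)$ is proper if and only if $\eps_\lambda$ kills it.
With \eqref{lower}, this gives (i).

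Given $V\ne0$, choose $\lambda$ of least size with $\eps_\lambda V\ne0$. By
Lemma~\ref{full}, such a $\lambda$ exists and $I_{|\lambda|}V=0$. So $V$ has a
submodule $V'$ which is a non-zero quotient of $\Delta(\lambda)$, and $V'$ maps onto
$L(\lambda)$. When $V=L(\lambda')$, the only possible choice is $\lambda=\lambda'$
by \eqref{mf}. This proves (ii). If $V$ merely has the character of $L(\lambda')$,
we again have $\lambda=\lambda'$, and every $\eps_\mu$ kills both $V/V'$ and the
kernel of $V'\to L(\lambda)$. These modules are therefore zero, proving (iii).
\end{proof}

\subsection{Typical and atypical partitions}\label{comb}
For a partition $\kappa$ and $n\in\N$, put
\[
\kappa^{(n)}:=(\kappa_1+1,\dots,\kappa_n+1,\kappa_{n+2},\kappa_{n+3},\dots).
\]
Call $\lambda$ {\em atypical} if $\lambda=\kappa^{(n)}$ for some $n$ and some
$\kappa$ with $|\kappa|=t$, and {\em typical} otherwise. All partitions are typical
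if $t\notin\N$.

\begin{lemma}\label{zeros}
Suppose that $\lambda\prec\mu$. If $\lambda$ is typical then
$g_{\mu/\lambda}(t)\ne0$. If $\lambda$ is atypical then $\lambda=\kappa^{(n)}$ for
exactly one pair $(\kappa,n)$ with $|\kappa|=t$. In that case $g_{\mu/\lambda}$ has a
simple zero at $t$ if $\mu_{n+1}>\kappa_{n+1}$, and $g_{\mu/\lambda}(t)\ne0$
otherwise.
\end{lemma}

\begin{proof}
In each column, consider the first box not in $\lambda$. These are the boxes
$(n+1,j)$ with $n\ge0$ and $\lambda_{n+1}<j\le\lambda_n$, where $\lambda_0:=\infty$.
They include all boxes of $\mu/\lambda$, and their contents increase strictly from
left to right. So at most one of them has content $t-|\lambda|$. The polynomial
$g_{\mu/\lambda}$ has a simple zero at $t$ if there is such a box and it lies in
$\mu$, and has no zero at $t$ otherwise.

To the box $(n+1,j)$ attach the partition
\[
\kappa:=(\lambda_1-1,\dots,\lambda_n-1,\ j-1,\ \lambda_{n+1},\lambda_{n+2},\dots).
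\]
This is a bijection from the boxes under consideration to the pairs $(\kappa,n)$
with $\kappa^{(n)}=\lambda$, the inverse being given by $j=\kappa_{n+1}+1$. As
$|\kappa|=|\lambda|+j-(n+1)$, the box has content $t-|\lambda|$ if and only if
$|\kappa|=t$.
\end{proof}

\begin{theorem}\label{standard}
If $\lambda$ is typical then $\Delta(\lambda)=L(\lambda)$. If $|\kappa|=t$ then
$\rad\Delta(\kappa^{(n)})\cong L(\kappa^{(n+1)})$ for all $n\ge0$.
\end{theorem}

\begin{proof}
We use Lemmas~\ref{simples}(i) and \ref{zeros}. In the typical case, every
$\eps_\mu$ kills $\rad\Delta(\lambda)$. In the atypical case, the characters of
$\rad\Delta(\kappa^{(n)})$ and $L(\kappa^{(n+1)})$ are the indicator functions of
\[
\{\mu: \kappa^{(n)}\prec\mu,\ \mu_{n+1}>\kappa_{n+1}\}\qquad\text{and}\qquad
\{\mu: \kappa^{(n+1)}\prec\mu,\ \mu_{n+2}\le\kappa_{n+2}\}.
\]
Both sets are described by the inequalities
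\[
\mu_1\ge\kappa_1+1\ge\mu_2\ge\dots\ge\mu_{n+1}\ge\kappa_{n+1}+1,\qquad
\kappa_{n+2}\ge\mu_{n+2}\ge\kappa_{n+3}\ge\mu_{n+3}\ge\cdots.
\]
Now apply Lemma~\ref{simples}(iii).
\end{proof}

\section{Classification and structure of blocks}

It remains to find the maps between the indecomposable projectives. We do this
over $\cO:=\kk[[h]]$ with $T=t+h$, where such maps can be read off from their action
on standard modules. Note that $\Par_\cO/h\Par_\cO=\Par_t$ and
$\Delta_\cO(\lambda)/h\Delta_\cO(\lambda)=\Delta(\lambda)$.

\subsection{Deformed blocks}

\begin{lemma}\label{faithful}
Every non-zero $z\in\eps_\mu\Par_\cO\,\eps_\nu$ acts non-trivially on some
$\Delta_\cO(\lambda)$.
\end{lemma}

\begin{proof}
Write $z=\sum_\lambda c_\lambda u_{\mu\lambda}d_{\lambda\nu}$, and choose $\lambda$ of
greatest size with $c_\lambda\ne0$. The other terms act as zero on
$\Delta_\cO(\lambda)$ by \eqref{mf}. So \eqref{lower} gives
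$zv_\nu=c_\lambda\,g_{\nu/\lambda}(t+h)\,v_\mu\ne0$.
\end{proof}

For each $\mu$, choose a primitive idempotent $\bar e_\mu$ of the finite-dimensional
algebra $\eps_\mu\Par_t\,\eps_\mu$ with $\bar e_\mu L(\mu)\ne0$. The projective module
$P(\mu):=\Par_t\,\bar e_\mu$ has a local endomorphism ring and maps onto $L(\mu)$. So
it is the projective cover of $L(\mu)$, and $\bar e_\mu L(\lambda)=0$ for
$\lambda\ne\mu$. The algebra $\eps_\mu\Par_\cO\,\eps_\mu$ is free of finite rank over
the complete local ring $\cO$. Therefore $\bar e_\mu$ lifts to an idempotent $e_\mu$
in it \cite[\S6]{CR}, and $e_\mu$ is again primitive.

If $\lambda\prec\mu$, then $e_\mu$ acts on $v_\mu\in\Delta_\cO(\lambda)$ by an
idempotent of $\cO$, that is, by $0$ or $1$. Reducing modulo $h$, we see that it
acts by $1$ exactly when $L(\mu)$ is a composition factor of $\Delta(\lambda)$. By
Theorem~\ref{standard},
\begin{equation}\label{support}
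e_\mu\Delta_\cO(\lambda)=\begin{cases}
\cO v_\mu&\text{if $\mu=\lambda$, or $(\lambda,\mu)=(\kappa^{(n)},\kappa^{(n+1)})$
with $|\kappa|=t$,}\\
0&\text{otherwise.}\end{cases}
\end{equation}
Lemma~\ref{faithful} gives an embedding
\begin{equation}\label{embed}
e_\mu\Par_\cO\,e_\nu\hookrightarrow\bigoplus_\lambda
\Hom_\cO\big(e_\nu\Delta_\cO(\lambda),\,e_\mu\Delta_\cO(\lambda)\big).
\end{equation}
It follows that the algebra $B:=\bigoplus_{\mu,\nu}e_\mu\Par_\cO\,e_\nu$ is the direct
sum of the algebras $\cO e_\lambda$ for typical $\lambda$ and the algebras
\[
B^\kappa:=\bigoplus_{m,n\ge0}e_{\kappa^{(m)}}\Par_\cO\,e_{\kappa^{(n)}}
\qquad\text{for }|\kappa|=t.
\]
When $\kappa$ is fixed we abbreviate the label $\kappa^{(n)}$ to $n$, writing $e_n$,
$v_n$, $\Delta_\cO(n)$ and so on.

\begin{theorem}\label{order}
The algebra $B^\kappa$ is the path algebra over $\cO$ of the quiver \eqref{quiver},
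subject to the relations
\[
y_0x_0=he_0,\qquad y_{n+1}x_{n+1}-x_ny_n=(-1)^{n+1}he_{n+1},\qquad
x_{n+1}x_n=y_ny_{n+1}=0\qquad(n\ge0).
\]
The elements $e_n,x_n,y_n,x_ny_n$ $(n\ge0)$ form an $\cO$-basis.
\end{theorem}

\begin{proof}
We go through the cases of \eqref{embed}, using \eqref{support}. First,
$e_mBe_n=0$ if $|m-n|\ge2$.

Elements of $e_{n+1}Be_n$ and $e_nBe_{n+1}$ are determined by their action on
$\Delta_\cO(n)$. Put $\lambda:=\kappa^{(n)}$ and $\mu:=\kappa^{(n+1)}$. The element
$x_n:=e_{n+1}u_{\mu\lambda}e_n$ sends $v_n$ to $v_{n+1}$, so it is a basis of
$e_{n+1}Be_n$. By Lemma~\ref{zeros}, $g_{\mu/\lambda}(t+h)$ is $h$ times a unit. By
\eqref{lower}, every element of $e_nBe_{n+1}$ therefore sends $v_{n+1}$ into
$h\cO v_n$, and a suitable unit multiple $y_n$ of $e_nd_{\lambda\mu}e_{n+1}$ sends it
to $(-1)^nhv_n$. So $y_n$ is a basis of $e_nBe_{n+1}$.

The algebra $e_0Be_0$ acts faithfully on $\cO v_0\subset\Delta_\cO(0)$. So it equals
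$\cO e_0$, and $y_0x_0=he_0$. The algebra $e_{n+1}Be_{n+1}$ embeds in $\cO\times\cO$
through its actions on $v_{n+1}$ in $\Delta_\cO(n)$ and in $\Delta_\cO(n+1)$. Under
this embedding,
\[
e_{n+1}\mapsto(1,1),\qquad x_ny_n\mapsto\big((-1)^nh,\,0\big),\qquad
y_{n+1}x_{n+1}\mapsto\big(0,\,(-1)^{n+1}h\big).
\]
This proves the second relation. The first two of these elements are an
$\cO$-basis of $\{(a,b):a\equiv b\pmod h\}$, which has codimension one over $\kk$ in
$\cO\times\cO$. The image is not the whole of $\cO\times\cO$, because $e_{n+1}$ is
primitive. So $e_{n+1}$ and $x_ny_n$ are a basis of $e_{n+1}Be_{n+1}$.

We have established the basis and the relations. The relations reduce any path to a
linear combination of $e_n,x_n,y_n,x_ny_n$, so they give a presentation.
\end{proof}

\subsection{Blocks}
The duality in the next statement is $V\mapsto V^\sigma:=\bigoplus_n(1_nV)^*$, with
the action twisted by $\sigma$. It is defined on modules for which every $1_nV$ is
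finite-dimensional.

\begin{theorem}[Comes--Ostrik]\label{main}
Each typical $\lambda$ labels a simple block of $\Par_t$, with
$P(\lambda)=\Delta(\lambda)=L(\lambda)$. In particular, $\Par_t$ is semisimple if
$t\notin\N$. If $t\in\N$, the other blocks are indexed by the partitions $\kappa$ of
$t$. The block of $\kappa$ has irreducible modules $L(n):=L(\kappa^{(n)})$ for
$n\ge0$, and it has the following properties.
\begin{enumerate}
\item It is Morita equivalent to the algebra defined by \eqref{quiver} and
\eqref{rels}, with $L(n)$ corresponding to the vertex $n$. In particular, these
blocks are non-simple and are all Morita equivalent.
\item The module $\Delta(n)$ has length two, with head $L(n)$ and socle $L(n+1)$.
\item We have $P(0)\cong\Delta(0)$, and for $n\ge1$ there is an exact sequence
\[
0\to\Delta(n-1)\to P(n)\to\Delta(n)\to0.
\]
\item For $n\ge1$, the module $P(n)$ is self-dual, its head and socle are both
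$L(n)$, and $\rad P(n)/\soc P(n)\cong L(n-1)\oplus L(n+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{simples}(ii), no non-zero module is killed by all of the
$\bar e_\mu$. So the $P(\mu)$ are a generating family of finitely generated
projectives, and $V\mapsto\bigoplus_\mu\bar e_\mu V$ is an equivalence from
$\Par_t$-modules to $B/hB$-modules. The algebra $B/hB$ is the direct sum of a copy of
$\kk$ for each typical $\lambda$ and the algebras $Z:=B^\kappa/hB^\kappa$. Setting
$h=0$ in Theorem~\ref{order} shows that $Z$ has the presentation \eqref{quiver},
\eqref{rels} and the basis $e_n,x_n,y_n,x_ny_n$. It is indecomposable, since the
quiver is connected. This gives the list of blocks and (i). Part (ii) is
Theorem~\ref{standard}.

We prove the rest in terms of $Z$-modules. The module $P(0)=Ze_0$ has basis
$e_0,x_0$. For $n\ge1$, the module $P(n)=Ze_n$ has basis
\[
e_n,\qquad y_{n-1},\qquad x_n,\qquad x_{n-1}y_{n-1}=y_nx_n,
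\]
and these vectors lie at the vertices $n$, $n-1$, $n+1$ and $n$. The head, the socle
and $\rad P(n)/\soc P(n)$ are visibly as stated in (iv).

Put $y_{-1}:=0$. The module $\Delta(n)$ is a quotient of $P(n)$ with no composition
factor $L(n-1)$, so it is a quotient of $Ze_n/Zy_{n-1}$. Both have length two, so
they are isomorphic. For $n\ge1$, right multiplication by $y_{n-1}$ induces an
isomorphism $Ze_{n-1}/Zy_{n-2}\cong Zy_{n-1}$. This proves (iii).

Finally, the duality preserves characters because $\sigma(\eps_\mu)=\eps_\mu$. So it
fixes each $L(\lambda)$ by Lemma~\ref{simples}(iii). For $n\ge1$, it follows that
$P(n)^\sigma$ has irreducible head $L(n)$. It is thus a quotient of $P(n)$ of the
same length, so it is isomorphic to $P(n)$.
\end{proof}

We finish by checking that the labelling of blocks by partitions of $t$ is the one
coming from the semisimplification. For $t\in\N$, the matrices $\psi_t$ make
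$W:=\bigoplus_n\kk^{[t]^n}$ into a $\Par_t$-module, and this action commutes with the
action of $S_t$ on colors. The functor from $\REP(S_t)$ to $\kk S_t$-modules takes
the indecomposable object defined by $\bar e_\lambda$ to $\bar e_\lambda W$.

\begin{corollary}
For $t\in\N$ we have
$W\cong\bigoplus_{\kappa\vdash t}L(\kappa^{(0)})\boxtimes S(\kappa)$. Hence
$\bar e_\lambda W\cong S(\kappa)$ if $\lambda=\kappa^{(0)}$ for some $\kappa\vdash t$,
and $\bar e_\lambda W=0$ otherwise.
\end{corollary}

\begin{proof}
The space $p_nW$ has a basis indexed by the injections $[n]\to[t]$. It is $U_{t,n}$,
with the right action of $S_n$ turned into a left action by $\sigma$. By
\eqref{pieri}, the character of $\Hom_{S_t}(S(\kappa),W)$ is therefore the indicator
function of $\{\mu:\mu\prec\kappa\}$. This set equals
$\{\mu:\kappa^{(0)}\prec\mu,\ \mu_1\le\kappa_1\}$. So Lemmas~\ref{simples} and
\ref{zeros} give $\Hom_{S_t}(S(\kappa),W)\cong L(\kappa^{(0)})$.
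\end{proof}

\end{document}
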